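# Lasso Inference on Impulse Responses in Dense Economies

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study desparsified lasso inference on impulse responses when the controls are driven by latent factors, so that neither the local projection nor the nodewise regression is sparse. In a standard factor-augmented VAR, the usual confidence interval can have asymptotic coverage zero. The cause is a feedback bias from fitting the lassos in sample; without feedback, the lack of sparsity is harmless. We remove the bias with a closed-form correction built from two hat matrices. For Gaussian time series, the corrected estimator is asymptotically normal under a product-rate condition, without sample splitting. We verify this condition for sparse models, dense factor models and their combinations. No factors are estimated, yet the estimator is first-order equivalent to an oracle that observes them.

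## 1 Introduction

This paper asks whether lasso-based inference on impulse responses can be trusted in an economy driven by common factors. Adamek, Smeekes and Wilms (2024) combine the local projections (LPs) of Jordà (2005) with the desparsified lasso of van de Geer et al. (2014) and Zhang and Zhang (2014). They prove asymptotic normality when two regressions are weakly sparse. Large macroeconomic panels, however, are usually described by factor models (Bernanke et al., 2005), and the case for sparsity in economic data is doubtful (Giannone et al., 2021; Kolesár et al., 2023). Adamek et al. themselves find short-horizon coverage of about 70% in a dense factor model, which their theory does not cover.

Existing responses change the method. One can extract the factors or shrink the leading singular values first (Hansen and Liao, 2019; Guo et al., 2022; Fan et al., 2023). One can select controls greedily, as in Cha (2026), whose coefficient-decay condition still excludes factor models with many comparable proxies. One can also cross-fit (Chernozhukov et al., 2018), which for time series means training on separated blocks of an already short sample (Yu et al., 2026). Cross-fitting requires the product of two prediction errors to be $o(T^{-1/2})$. With $N$ controls that follow a factor model, the standard lasso bound gives only $\sqrt{\log N/T}$.

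We keep the two full-sample lassos of Adamek et al. and prove three results.

First, we derive the bias of the desparsified lasso in a general Gaussian time series and correct it. The bias depends on the *lagged degrees of freedom* of the lassos, by which we mean the sums along the off-diagonals of their hat matrices. The corrected estimator is valid under essentially the product-rate condition of cross-fitting, with no splitting and no eigenvalue condition on the controls.

Second, this condition holds in approximate factor models with an additional sparse component. It suffices that slightly more than $\sqrt T$ series are nearly as informative as the best proxy for each combination of factors. One interval is therefore valid in both sparse and dense economies.

Third, the correction is needed. If earlier responses share a sign and idiosyncratic components are positively autocorrelated, the uncorrected estimator is correctly centered if and only if the lassos select $o_p(\sqrt T)$ variables. In a factor-augmented VAR they select of order $\sqrt{T\log N}$ variables, and coverage tends to zero.

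The bias mechanism is known for least squares. Mikusheva and Sølvsten (2025) show that weak exogeneity with many regressors creates a bias proportional to an off-diagonal trace of the projection matrix. They correct it when there are fewer regressors than observations. Herbst and Johannsen (2024) express the bias of low-dimensional LPs through responses at other horizons. Here the projection is selected using the same errors with which it interacts. We handle this with the second-order Stein formula of Bellec and Zhang (2021) and a Lipschitz extension argument used by Bellec (2023). Our correction extends the scalar degrees-of-freedom adjustment of Bellec and Zhang (2022), which was developed for independent data.

Section 2 presents the estimator and its validity. Section 3 treats the uncorrected estimator, and Section 4 closes. Assumptions and proofs are in the appendices.

Regarding notation, $\|\cdot\|$ is the Euclidean or operator norm, $\|\cdot\|_F$ is the Frobenius norm, and $x_+=\max(x,0)$. We write $A\asymp_p B$ if $A/B$ is positive with probability tending to one and both $A/B$ and $B/A$ are $O_p(1)$.

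## 2 High-dimensional Local Projections

Fix a horizon $h$. We observe the response $y_{t+h}$, the shock variable $x_t$ and controls $w_t\in\mathbb R^N$ for $t=1,\dots,T$. The controls contain the contemporaneous "slow" variables and all lags. Let $F_t\in\mathbb R^q$ be a possibly unobserved vector of factors, with $q\ge0$ fixed. Consider the linear projections

$$
y_{t+h}=\phi_hx_t+\alpha_y'w_t+a_y'F_t+u_t,\qquad x_t=\alpha_x'w_t+a_x'F_t+v_t. \tag{2.1}
$$

Thus $v_t$ is uncorrelated with $(w_t,F_t)$, and $u_t$ is uncorrelated with $(x_t,w_t,F_t)$. The impulse response is $\phi_h$. For $q=0$ this is the LP of Adamek et al. (2024). Write

$$
\sigma^2=\operatorname{Var}(v_t),\qquad g_l=\operatorname{Cov}(v_{t+l},u_t),\qquad \Omega=\sum_{l\in\mathbb Z}\operatorname{Cov}(v_tu_t,v_{t+l}u_{t+l}).
$$

Although $g_0=0$, an LP has feedback. The error $u_t$ contains the shocks that arrive between $t$ and $t+h$, so in general $g_l\neq0$ for $1\le l\le h$.

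**Example 1 (Factor-augmented VAR).** Let $f_t\in\mathbb R^r$ be latent, and let $(f_t',x_t)'$ follow a fixed stable Gaussian VAR($K$) with nonsingular innovation covariance. We observe $x_t$ and the series

$$
z_{it}=\ell_i'(f_t',x_t)'+e_{it}.
$$

The $e_{it}$ are Gaussian AR(1) processes, independent of each other and of the VAR. Their coefficients lie in $[c,1-c]$ and their variances in $[c,C]$.

Slow series do not load on $x_t$, and $y_t=z_{1t}$ is slow. The slow and fast groups each have at least $T^{1/2+\epsilon}$ members, for some $\epsilon>0$. Their loadings, on which we condition, are i.i.d. draws from two fixed compactly supported laws. The support of the slow law spans $\mathbb R^r$. Series with zero loadings may be added, as long as the total number is polynomial in $T$.

The controls are the slow $z_{it}$ and $K$ lags of all observed series. The vector $F_t$ contains $f_t$ and $K$ lags of $(f_t',x_t)'$. We take $h\ge1$.

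**Example 2 (Sparse VAR with an observed shock).** Let $x_t$ and $n_t$ be standard Gaussian white noise. Let the $z_{it}$ be Gaussian AR(1) processes with coefficient $1/2$ and unit variance, between $T^c$ and $T^C$ in number. All these processes are independent, and

$$
y_t=x_{t-1}+s^{-1/2}\sum_{i\le s}z_{i,t-1}+n_t,\qquad s\log^4T=o(T).
$$

The controls are $z_t$, $y_t$ and one lag of every observed series. We take $h=2$. Here $\phi_0=0$, $\phi_1=1$ and $\phi_2=0$.

### 2.1 Local Projection Estimation

Stack the observations in $y$, $x$ and $W$. Following Adamek et al. (2024), leave the coefficient of interest unpenalized and compute

$$
(\hat\phi^{L},\hat\beta)\in\arg\min_{\phi,\beta}\ \|y-x\phi-W\beta\|^2/T+2\lambda_y\|\beta\|_1,
$$

$$
\hat\gamma\in\arg\min_\gamma\ \|x-W\gamma\|^2/T+2\lambda_x\|\gamma\|_1 .
$$

Let $\hat u$ and $\hat v$ be the residuals. Put $I_l=\{t:1\le t\le T,\ 1\le t+l\le T\}$ and

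$$
\hat C_l=\frac1T\sum_{t\in I_l}\hat v_{t+l}\hat u_t,\qquad \hat\tau^2=\frac{\hat v'x}{T}=\frac{\|\hat v\|^2}{T}+\lambda_x\|\hat\gamma\|_1 .
$$

Their desparsified lasso is

$$
\hat\phi_h=\hat\phi^L+\hat C_0/\hat\tau^2. \tag{2.2}
$$

For each lasso, fix a measurable solution whose selected columns are linearly independent. Such a solution exists, and $x$ always counts as selected in the first lasso. Let $H_y$ and $H_x$ be the orthogonal projections onto the selected columns. Denote their ranks by $\hat k_y$ and $\hat k_x$, and put $\hat k=\hat k_x+\hat k_y$. The lagged degrees of freedom are

$$
d_j^i=\sum_{t-t'=j}(H_i)_{tt'}\quad(i=x,y),\qquad d_j=d_j^x+d_j^y .
$$

They satisfy $d_j^i=d_{-j}^i$ and $|d_j^i|\le d_0^i=\hat k_i$.

Choose an integer $m$ with $m/\log T\to\infty$ and $m=O(\log^2T)$. Let $\hat C=(\hat C_l)_{|l|\le m}$ and $D=(d_{l-j}/T)_{|l|,|j|\le m}$. Our estimator is

$$
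\tilde\phi_h=\hat\phi^L+\big[(I-D)^{-1}\hat C\big]_0\big/\hat\tau^2, \tag{2.3}
$$

where the subscript selects the central entry. It requires one linear solve of size $2m+1$ and no further lasso fit.

Let $\hat C^{vv}_l$ and $\hat C^{uu}_l$ be the sample autocovariances of the residuals, with divisor $T$. We estimate the asymptotic variance by

$$
\hat V=\hat\tau^{-4}\sum_{|l|\le m}\big(\hat C^{vv}_l\hat C^{uu}_l+\hat C_l\hat C_{-l}\big).
$$

### 2.2 Local Projection Inference

Appendix A states the assumptions. Assumption A.1 requires a stationary Gaussian process whose correlations decay geometrically over time. It does not restrict contemporaneous correlation among the controls.

To measure the accuracy of the lassos, let stars denote an independent copy of one observation. Define

$$
\hat\eta_x^2=\mathbb E\big[(x^*-\hat\gamma'w^*-v^*)^2\mid\text{data}\big],\qquad
\hat\eta_y^2=\mathbb E\big[(y^*-\hat\phi^Lx^*-\hat\beta'w^*-u^*)^2\mid\text{data}\big].
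$$

Assumption A.2 supposes that $\hat\eta_i=O_p(\eta_i)$ and $\hat k_i=O_p(k_i)$. Its main requirement is

$$
(\eta_x+k_x/T)(\eta_y+k_y/T)=o(T^{-1/2}). \tag{2.4}
$$

In our applications $k_i/T=O(\eta_i)$, so this is the usual product-rate condition. Either lasso may select far more than $\sqrt T$ variables.

**Theorem 1.** *Under Assumptions A.1 and A.2,*

$$
\sqrt T(\tilde\phi_h-\phi_h)=\frac{1}{\sigma^2\sqrt T}\sum_{t=1}^Tv_tu_t+o_p(1),\qquad
\frac{\sqrt T(\tilde\phi_h-\phi_h)}{\sqrt{\hat V}}\xrightarrow{d}N(0,1). \tag{2.5}
$$

*With $B_T=(T\sigma^2)^{-1}\sum_jd_jg_j$, the uncorrected estimator satisfies*

$$
\hat\phi_h=\tilde\phi_h-B_T+O_p\big((\hat\eta_x+\hat\eta_y)\hat k/T\big)+o_p(T^{-1/2}). \tag{2.6}
$$

The leading term in (2.5) is that of an oracle that observes $F_t$ and knows the nuisance coefficients. The theorem holds along every sequence of processes satisfying the assumptions. The interval $\tilde\phi_h\pm z_{\alpha/2}(\hat V/T)^{1/2}$, with $z_{\alpha/2}$ the normal critical value, is therefore uniformly valid over any class on which they hold uniformly.

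Assumption A.3 gives primitive conditions. The controls follow an approximate factor model, and $\alpha_x,\alpha_y$ have at most $s_x,s_y$ nonzero entries. The factor coefficients $a_x,a_y$ need only be bounded. The penalties have the usual order $\sqrt{\log N/T}$.

**Theorem 2.** *Let Assumptions A.1 and A.3 hold, and put*

$$
\eta_i^2=\frac{\|a_i\|}{\sqrt{T\log N}}+\frac{s_i\log N}{T},\qquad i=x,y. \tag{2.7}
$$

*If $\eta_x\eta_y=o(T^{-1/2})$, then (2.5) and (2.6) hold. In particular, they hold in each of the following cases.*

1. *Both regressions may load on the factors, and $(s_x+s_y)\log N=o(\sqrt T)$.*
2. *Neither loads on the factors, and $s_xs_y\log^2N=o(T)$.*
3. *The shock is observed, so that $a_x=0$, $\alpha_x=0$ and $s_x=1$.*

Example 1 falls under the first case and Example 2 under the third.

The first case is out of reach of sparse approximation arguments. Averaging $k$ proxies for a factor leaves a mean squared error of order $1/k$, while selecting them is usually charged $k\log N/T$. The best compromise is $\sqrt{\log N/T}$, which is too large. The proof shows that the logarithm belongs in the denominator. Selected proxies lie far in a Gaussian tail, so they exceed the selection threshold by very little and receive very small coefficients.

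The number of informative series need not be proportional to $N$, so the factors may be weak. The order $\sqrt T$ is needed for this approach. If only $n$ controls load on a relevant latent factor, every linear predictor has mean squared error at least of order $1/n$.

## 3 Coverage without the Correction

In both examples $g_j=\sigma^2\phi_{h-j}$ for $1\le j\le h$, and $g_j=0$ otherwise. The bias term in (2.6) then becomes

$$
B_T=\frac1T\sum_{j=1}^hd_j\,\phi_{h-j}. \tag{3.1}
$$

Assumption A.4 imposes this structure, positively autocorrelated idiosyncratic components, and nonnegative earlier responses that are not all zero. Nonpositive responses are covered by changing the sign of $y_t$. For a fixed response function, the sign condition is thus automatic at the horizon following the first nonzero response.

**Theorem 3.** *Let the conditions of Theorem 2 and Assumption A.4 hold.*

*(a) With probability tending to one, $(c\hat k-C)/T\le B_T\le C\hat k/T$. Moreover,*

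$$
\sigma^2\sqrt{T/\Omega}\,(\hat\phi_h-\phi_h)\xrightarrow{d}N(0,1)\quad\text{if and only if}\quad \hat k=o_p(\sqrt T).
$$

*(b) Suppose also that $s_x,s_y$ are bounded, and that $a_x$ or $a_y$ is at distance at least $c$ from the span of the loadings of the observed factors. Then*

$$
\hat k\asymp_p\sqrt{T\log N},\qquad \sqrt T(\phi_h-\hat\phi_h)\asymp_p\sqrt{\log N}.
$$

*Every interval centered at $\hat\phi_h$ with length $O_p(T^{-1/2})$ has coverage tending to zero. This includes the Newey–West interval with any deterministic bandwidth of order $O(T^{1/3})$.*

### 3.1 Sparse Structural VAR Model

In Example 2 the outcome lasso selects at least $s/2$ variables with probability tending to one. If $s=T^b$ with $1/2<b<1$, the uncorrected estimator therefore has a negative error of order at least $T^{b-1}$. This happens although the shock is randomized and the model is exactly sparse. The corrected estimator remains $\sqrt T$-consistent and normal throughout this range.

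### 3.2 Dynamic Factor Model

In Example 1, part (b) applies whenever the sign condition holds and $x_t$ reacts to current or lagged latent factors. A response that keeps its sign is then biased toward zero, by a diverging number of standard errors.

Now remove the feedback, for instance by drawing the observations independently from the same marginal law. Then $B_T=0$, and Lemma B.3 shows that the remainder in (2.6) is $o_p(T^{-1/2})$. The uncorrected estimator is valid again. Density therefore does its first-order damage only by making the lasso select enough variables for feedback to matter.

## 4 Conclusion

The desparsified lasso can be used for impulse responses in factor economies once it is adjusted for its lagged degrees of freedom. The adjustment uses the full sample and requires no knowledge of the number of factors. Without it, coverage can vanish in standard macroeconomic models.

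The proofs assume Gaussian stationary data and deterministic penalties. In the dense case, the bounds behind both the failure and the repair are separated from $T^{-1/2}$ only by a factor $\sqrt{\log N}$. We report no simulations, and do not claim that (3.1) accounts for the particular coverage rates found by Adamek et al. (2024). Finite-sample performance and non-Gaussian shocks remain to be studied.

## Appendix A: Assumptions

The process may change with $T$. Positive constants $c,C$ do not depend on $T$, and in proofs they may vary between occurrences. Let $\xi_t=(w_t',F_t',x_t,y_{t+h},v_t,u_t)'$ and $\|b\|_\Sigma^2=b'\operatorname{Var}(\xi_t)b$.

**Assumption A.1.** The process $\xi_t$ is stationary, centered and Gaussian, with coordinate variances at most $C$. Further, $\sigma^2\ge c$, $\Omega\ge c$ and $T^c\le N\le T^C$. For a fixed $\rho\in(0,1)$ and all $b,\tilde b,l$,

$$
|\operatorname{Cov}(b'\xi_{t+l},\tilde b'\xi_t)|\le C\rho^{|l|}\|b\|_\Sigma\|\tilde b\|_\Sigma .
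$$

**Assumption A.2.** The penalties are deterministic. For $i=x,y$ there are deterministic $\eta_i$ and $k_i\ge1$ such that $\hat\eta_i=O_p(\eta_i)$, $\hat k_i=O_p(k_i)$ and $(\eta_i^2+k_i/T)\log^2T\to0$. Condition (2.4) holds.

**Assumption A.3.** We have $w_t=\Lambda F_t+e_t$ with $\operatorname{Cov}(F_t,e_t)=0$. Write $\Lambda_j'$ for row $j$ of $\Lambda$. For $i=x,y$:

(a) A set $O$ of at most $q$ controls, the *observed factors*, has $e_{jt}\equiv0$. The covariance matrices of $F_t$ and of $(e_{jt})_{j\notin O}$ have eigenvalues in $[c,C]$. Each $e_{jt}$ with $j\notin O$ has spectral density at least $c$.

(b) $\|a_i\|\le C$, and $\alpha_i$ vanishes outside a set $J_i$ disjoint from $O$. Here $|J_i|\le s_i$, $s_i\ge1$ and $s_i\log^4T=o(T)$.

(c) Let $\mathcal T_i$ be the complement of $O\cup J_i$. Every unit vector $\psi\in\mathbb R^q$ satisfies $\max_{j\notin J_i}|\Lambda_j'\psi|\ge c$. There is $c_0>0$ such that, for every $\delta>0$, all large $T$ and all unit $\psi$,

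$$
\#\Big\{j\in\mathcal T_i:\ |\Lambda_j'\psi|\ge\max_{j'\in\mathcal T_i}|\Lambda_{j'}'\psi|-\delta\Big\}\ge T^{1/2+c_0}.
$$

This condition is void if $q=0$.

(d) $\lambda_i=L_i\sqrt{\log N/T}$ for any fixed, sufficiently large $L_i$.

**Assumption A.4.** (a) $g_j=\sigma^2\phi_{h-j}$ for $1\le j\le h$, and $g_j=0$ otherwise. The numbers $\phi_0,\dots,\phi_{h-1}$ are nonnegative, with sum at least $c$.

(b) All but at most $C$ coordinates of $e_t$ are current or lagged values of mutually independent AR(1) processes with coefficients in $[c,1-c]$. The lags are at most a fixed $K$.

## Appendix B: Proofs

We abbreviate "with probability tending to one" by w.h.p. Let $Z$ have rows $\xi_1',\dots,\xi_T'$. By Assumption A.1,

$$
\|\operatorname{Var}(Zb)\|\le C\|b\|_\Sigma^2\quad\text{for all }b. \tag{B.1}
$$

**Lemma B.1.** *Let Assumption A.1 hold, fix $l$, and let $1\le k=O(T/\log N)$. Consider at most $e^{Ck\log N}$ subspaces, each of dimension at most $Ck$. W.h.p., for all $b,\tilde b$ lying in a common subspace,*

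$$
\Big|\frac1T\sum_{t\in I_l}(b'\xi_{t+l})(\tilde b'\xi_t)-\operatorname{Cov}(b'\xi_{t+l},\tilde b'\xi_t)\Big|\le C\sqrt{\frac{k\log N}{T}}\,\|b\|_\Sigma\|\tilde b\|_\Sigma .
$$

**Proof:** The argument is standard (Basu and Michailidis, 2015). For fixed vectors with unit seminorm, the sum is a Gaussian quadratic form. By (B.1), its matrix has operator norm at most $C$ and rank at most $2T$. The Hanson–Wright inequality bounds the probability that the average deviates from its mean by more than $x$ by $2\exp(-cT\min(x,x^2))$. The mean differs from the covariance by $O(1/T)$. Take a union bound over $1/4$-nets of the unit spheres of the subspaces. $\square$

For either lasso, let $X$ be its design and $\hat r$ its residual. Let $\varepsilon$ be the corresponding error, $u$ or $v$, and put $f=\varepsilon-\hat r$. Write $\hat r=Z\hat c$ and $f=Z\hat\delta$, so that $\|\hat\delta\|_\Sigma=\hat\eta_i$.

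**Lemma B.2.** *Let Assumptions A.1 and A.2 hold. Let $z_t$ be a coordinate of $\xi_t$, and define the linear functional $\Gamma_l(b)=\operatorname{Cov}(z_{t+l},b'\xi_t)$. There are random variables $R_l$ with $\max_{|l|\le m}\mathbb ER_l^2=o(T)$ such that, w.h.p., for all $|l|\le m$,*

$$
\sum_{t\in I_l}z_{t+l}f_t=T\,\Gamma_l(\hat\delta)+\sum_jd_j^i\,\Gamma_{l+j}(\hat c)+R_l .
$$

**Proof:** Multiply $k_i$ and $\eta_i$ by a sufficiently slowly diverging sequence. We may then assume that $\hat k_i\le k_i$ and $\hat\eta_i\le\eta_i$ w.h.p.

Write $Z$ as a linear function of a standard Gaussian vector $\zeta$. Let $\mathcal G$ be the set of $\zeta$ on which these two bounds hold and

$$
\tfrac12\|b\|_\Sigma^2\le\|Zb\|^2/T\le2\|b\|_\Sigma^2 \tag{B.2}
$$

for all $b$ with at most $2k_i+4$ nonzero entries. By Lemma B.1, $\mathbb P(\mathcal G)\to1$. On $\mathcal G$ we have $\|\hat c\|_\Sigma\le C$, $\|\hat r\|\le C\sqrt T$ and $\|f\|\le\sqrt{2T}\eta_i$.

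*Step 1: Lipschitz extension.* Take $\zeta,\tilde\zeta\in\mathcal G$, and mark quantities at $\tilde\zeta$ by tildes. Let $\Delta$ be the lasso coefficient vector at $\zeta$ minus that at $\tilde\zeta$. Monotonicity of the subdifferential of the penalty gives $\Delta'(X'\hat r-\tilde X'\tilde r)\ge0$. Since $\hat r-\tilde r=-X\Delta+(Z-\tilde Z)\tilde c$,

$$
\|X\Delta\|^2\le\|X\Delta\|\,\|(Z-\tilde Z)\tilde c\|+\|(X-\tilde X)\Delta\|\,\|\tilde r\| .
$$

By (B.1), $\|(Z-\tilde Z)b\|\le C\|b\|_\Sigma\|\zeta-\tilde\zeta\|$ for every $b$. By (B.2), $\sqrt T\|\Delta\|_\Sigma\le\sqrt2\|X\Delta\|$. Hence $\|X\Delta\|\le C\|\zeta-\tilde\zeta\|$, and $f$ is $C$-Lipschitz on $\mathcal G$.

By Kirszbraun's theorem, followed by projection onto a ball, $f$ has a globally $C$-Lipschitz extension $\bar f$ with $\|\bar f\|\le\sqrt{2T}\eta_i$.

*Step 2: The derivative.* Partition $\mathcal G$ according to the selected set $S$ and the signs of its penalized coefficients. On each piece, $f$ equals a smooth function determined by the equation $X_S'\hat r=\text{constant}$. Two locally Lipschitz functions have equal derivatives almost everywhere on any measurable set where they agree. Differentiating the equation therefore gives, almost everywhere on $\mathcal G$,

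$$
\mathrm d\bar f=(\mathrm dZ)\hat\delta+H_i(\mathrm dZ)\hat c+X_S(X_S'X_S)^{-1}(\mathrm dX_S)'\hat r. \tag{B.3}
$$

As a linear map of $\mathrm d\zeta$, the first term has bounded operator norm and squared Frobenius norm $T\hat\eta_i^2$. The sum of the other two has rank at most $k_i$, and has bounded operator norm by Step 1. Off $\mathcal G$, we have $\|\nabla\bar f\|_F^2\le CT$. Thus

$$
\mathbb E\|\bar f\|^2+\mathbb E\|\nabla\bar f\|_F^2\le C\big(T\eta_i^2+k_i+T\,\mathbb P(\mathcal G^c)\big)=o(T).
$$

*Step 3: The divergence.* Write $z_{t+l}=L_t'\zeta$ and $V=\sum_{t\in I_l}L_t\bar f_t$. The matrix with rows $L_t'$ has bounded norm. For any Lipschitz field $V$, the second-order Stein inequality of Bellec and Zhang (2021) states that

$$
\mathbb E(\zeta'V-\operatorname{div}V)^2\le\mathbb E\|V\|^2+\mathbb E\|\nabla V\|_F^2 .
$$

The right side is $o(T)$, uniformly in $l$.

The divergence is the sum over $t\in I_l$ of the derivative of $\bar f_t$ in direction $L_t$. In this direction, row $t'$ of $\mathrm dZ$ is $\operatorname{Cov}(\xi_{t'},z_{t+l})'$. The first term of (B.3) therefore contributes $T\Gamma_l(\hat\delta)+O(1)$. The second contributes

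$$
\sum_{t\in I_l}\sum_{t'}(H_i)_{tt'}\Gamma_{t+l-t'}(\hat c)=\sum_jd_j^i\Gamma_{l+j}(\hat c)+O(m),
$$

because $|(H_i)_{tt'}|\le1$ and $\sum_j|\Gamma_j(\hat c)|\le C$.

For the third term, let $\pi_j$ be the subvector indexed by $S$ of $\operatorname{Cov}(X_t,z_{t+j})$. The contribution is a sum over $j$ of inner products of $X_S(X_S'X_S)^{-1}\pi_j$ with shifted and truncated copies of $\hat r$. By (B.2) and Assumption A.1,

$$
\|X_S(X_S'X_S)^{-1}\pi_j\|^2=\sup_{b\ne0}\frac{(b'\pi_j)^2}{\|X_Sb\|^2}\le \frac{C\rho^{2|j|}}{T}.
$$

This contribution is thus $O(1)$, which proves the lemma. $\square$

**Lemma B.3.** *Under Assumptions A.1 and A.3, $\hat\eta_i=O_p(\eta_i)$ and $\hat k_i=O_p(\eta_i^2T\log N)$, with $\eta_i$ as in (2.7).*

**Proof:** Drop the index $i$. Both regressions have response $X\alpha+Fa+\varepsilon$ and design $X=F\Lambda'+E$. For the outcome lasso, append $x$ as a column belonging to $J$. Its loading is $a_x+\Lambda'\alpha_x$ and its idiosyncratic part is $\alpha_x'e_t+v_t$. The variance bounds imply that all loadings and $\|\alpha_x\|$ are bounded. The eigenvalue bounds in Assumption A.3(a) are therefore preserved.

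Let $\theta$ be the lasso estimate minus $\alpha$, and let $\theta_e$ be its restriction to $O^c$. Put $\Delta=\Lambda'\theta-a$. Then $f=F\Delta+E\theta$, and $\hat\eta^2$ is within constant factors of $\|\Delta\|^2+\|\theta_e\|^2$. Define

$$
\mu=(T\log N)^{-1/2},\qquad k_0=\lceil T/\log N\rceil,\qquad \nu=E'\varepsilon/T,\qquad\bar\eta=\hat\eta+\lambda .
$$

By Lemma B.1, the following hold w.h.p.:

$$
\|X'\varepsilon/T\|_\infty\le\lambda/2,\qquad \|F'\varepsilon/T\|+\|\nu\|_\infty\le C\lambda,\qquad \max_{|I|\le k_0}\|E_I\|\le C\sqrt T,
$$

$$
c\hat\eta^2-C\lambda^2\|\theta\|_1^2\le\|f\|^2/T\le C\hat\eta^2+C\lambda^2\|\theta\|_1^2. \tag{B.4}
$$

For (B.4) we use Lemma 12 in the supplement to Loh and Wainwright (2012). It states that if $|b'Mb|\le\delta$ for all $2k$-sparse unit vectors, then $|b'Mb|\le27\delta(\|b\|^2+\|b\|_1^2/k)$ for all $b$. Apply it to the centered Gram matrix of $(F,E_{O^c})$, with $k$ a small multiple of $k_0$.

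*Step 1: A preliminary bound.* Consider the compact convex set

$$
\mathcal B=\{b:\ \|b\|_1\le1,\ \|b_{O^c}\|^2\le T^{-1/2-c_0}\}.
$$

For each unit $\psi$, Assumption A.3(c) provides $b\in\mathcal B$ with $\psi'\Lambda'b\ge c/2$. Take either one signed observed factor or a signed average of the nearly maximal columns. Hence $\Lambda'\mathcal B$ contains a centered ball of radius $c/2$. There is thus a deterministic matrix $A$ with $\Lambda'A=I_q$ and columns in $C\mathcal B$. W.h.p., $\|EA\|^2/T\le CT^{-1/2-c_0}$.

Compare the lasso objective at its minimum with its value at $\alpha+Aa$. This gives

$$
\|f\|^2/T+\lambda\|\theta\|_1\le\|EAa\|^2/T+3\lambda\|Aa\|_1+4\lambda\|\theta_J\|_1\le C\lambda(\|a\|+\sqrt s\,\hat\eta).
$$

Together with (B.4) and $s\lambda^2\to0$, we obtain

$$
\hat\eta^2\le C(\lambda\|a\|+s\lambda^2),\qquad\|\theta\|_1\le C(\|a\|+s\lambda),\qquad c\hat\eta^2-C\lambda^2\le\|f\|^2/T\le C\bar\eta^2. \tag{B.5}
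$$

In particular, $\bar\eta\log N\to0$.

*Step 2: Optimality conditions.* Put $\hat\psi=F'\hat r/T$, $\chi=\Lambda\hat\psi+\nu$ and $p=E'f/T$. Then $\|\hat\psi\|\le C$ and $X'\hat r/T=\chi-p$. Therefore

$$
|\chi_j-p_j|\le\lambda\ \text{ for all }j,\qquad \chi_j-p_j=\lambda\operatorname{sign}\theta_j\ \text{ if }j\in\mathcal T,\ \theta_j\ne0. \tag{B.6}
$$

For $|I|\le k_0$ we have $\|p_I\|\le C\bar\eta$. Let $I^*=\{j:|p_j|\ge\mu\}$. Since $\sqrt{k_0}\,\mu\ge1/\log N$ and $\bar\eta\log N\to0$, this set has fewer than $k_0$ elements. By (B.6), $(|\chi_j|-\lambda-\mu)_+\le|p_j|1\{j\in I^*\}$. It follows that

$$
|I^*|\le C\bar\eta^2/\mu^2,\qquad \sum_j(|\chi_j|-\lambda-\mu)_+^2\le C\bar\eta^2. \tag{B.7}
$$

*Step 3: Gaussian tails.* Let $\zeta$ now be a standard Gaussian vector of dimension at most $T$ obtained by whitening $\varepsilon$. Write $\mathbb E[E_j\mid\varepsilon]=P_j\zeta$. The stacked matrix of the $P_j$ has at most $T$ columns. Its operator norm is bounded, because $\operatorname{Var}(\operatorname{vec}E)$ is bounded. Hence $\sum_j\|P_j\|_F^2\le CT$.

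Split $\nu=\nu^0+\nu^1$ with $\nu^0=\mathbb E[\nu\mid\varepsilon]$. Each $\nu_j^0=\varepsilon'P_j\zeta/T$ is a centered quadratic form with variance at most $C\|P_j\|_F^2/T^2$. So $\mathbb E\|\nu^0\|^2\le C/T$, and $\|\nu^0\|\le\lambda$ w.h.p.

Assumption A.1 implies $cT\le\|\varepsilon\|^2\le CT$ w.h.p. Given such an $\varepsilon$, the vector $\nu^1$ is Gaussian with covariance at most $CI/T$. Its variances are

$$
\varsigma_j^2=\big(\varepsilon'\operatorname{Var}(E_j)\varepsilon-\|P_j'\varepsilon\|^2\big)/T^2 .
$$

We have $\mathbb E\sum_j\|P_j'\varepsilon\|^2\le CT$. The spectral lower bound then gives $\varsigma_j^2\ge c/T$ for all but $n_0=O_p(1)$ indices in $\mathcal T$. Call the remaining set $\mathcal T'$. It is a function of $\varepsilon$.

For a vector $\psi$ and a threshold $t$, define

$$
Q(\psi,t)^2=\sum_{j\in\mathcal T'}(|\Lambda_j'\psi+\nu_j|-t)_+^2,\qquad
M(\psi,t)^2=\sum_{j\in\mathcal T'}\mathbb E\big[(|\Lambda_j'\psi+\nu^1_j|-t)_+^2\mid\varepsilon\big].
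$$

The function $Q$ is 1-Lipschitz in $\nu$, and both functions are $C\sqrt N$-Lipschitz in $(\psi,t)$. Gaussian concentration and a union bound over a net of polynomial size give, w.h.p.,

$$
\sup_{\|\psi\|\le C,\ 0\le t\le1}|Q(\psi,t)-M(\psi,t)|\le C\lambda. \tag{B.8}
$$

From now on evaluate both functions at $\hat\psi$ and omit this argument. By (B.7), $M(\lambda+\mu)\le C\bar\eta$.

Let $\Psi(x)=\int_0^\infty z^2\varphi(x+z)\,dz$, with $\varphi$ the standard normal density. Then $M(t)^2$ lies between one and two times

$$
\sum_{j\in\mathcal T'}\varsigma_j^2\,\Psi\big((t-|\Lambda_j'\hat\psi|)/\varsigma_j\big).
$$

The decreasing function $\Psi$ satisfies the elementary bounds

$$
-\frac{\Psi'(x)}{\Psi(x)}\le C(1+x_+),\qquad\Psi(x)\ge ce^{-x_+^2},\qquad\Psi(x+y)\le e^{-xy}\Psi(x)\ \text{ for }x,y\ge0. \tag{B.9}
$$

*Step 4: The number of selected variables.* At $t=\lambda+\mu$, all arguments of $\Psi$ are at most $C\sqrt{\log N}$. Lowering $t$ by $3\mu$ shifts them by at most $C/\sqrt{\log N}$. The first bound in (B.9) gives $M(\lambda-2\mu)\le CM(\lambda+\mu)$. Hence $Q(\lambda-2\mu)\le C\bar\eta$.

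By (B.6), every selected $j\in\mathcal T'\setminus I^*$ has $|\chi_j|\ge\lambda-\mu$. It therefore contributes at least $\mu^2$ to $Q(\lambda-2\mu)^2$. Consequently,

$$
\hat k_i\le q+s+1+n_0+C\bar\eta^2T\log N. \tag{B.10}
$$

*Step 5: The improved rate.* If $a=0$ or $s\lambda>1$, then (B.5) already gives the stated rate. Otherwise $\bar\eta^2\le C\lambda$. Since $F=XA-EA$,

$$
\hat\psi=A'X'\hat r/T-A'\nu+(EA)'f/T,\qquad\text{so}\qquad\|\hat\psi\|\le C\lambda .
$$

We claim that $\max_{j\in\mathcal T}|\Lambda_j'\hat\psi|\le(1-\kappa)\lambda$ for a small fixed $\kappa>0$. Suppose not. Assumption A.3(c) then gives at least $T^{1/2+c_0}/2$ indices in $\mathcal T'$ with $|\Lambda_j'\hat\psi|\ge(1-2\kappa)\lambda$. The second bound in (B.9) yields

$$
M(\lambda+\mu)^2\ge cT^{-1/2+c_0}N^{-C\kappa^2}.
$$

For small $\kappa$ this contradicts $M(\lambda+\mu)^2\le C\lambda$, which proves the claim.

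All arguments of $\Psi$ at $t=\lambda+\mu$ are therefore at least $c\kappa\sqrt{\log N}$. For any fixed $B>0$, the third bound in (B.9) and (B.8) give

$$
Q(\lambda+\mu+B\mu)\le Ce^{-c\kappa B}\bar\eta+C\lambda,
$$

with constants that do not depend on $B$.

Now expand

$$
\|f\|^2/T=\Delta'(F'\varepsilon/T-\hat\psi)+\sum_{j\notin O}\theta_jp_j .
$$

The first term is at most $C\lambda\hat\eta$. For $j\in\mathcal T'$, (B.6) gives $\theta_jp_j\le|\theta_j|(|\chi_j|-\lambda)$. These terms sum to at most

$$
(1+B)\mu\|\theta\|_1+\|\theta_e\|\,Q(\lambda+\mu+B\mu).
$$

At most $s+1+n_0$ terms remain, and each has $|p_j|\le C\lambda$. Using (B.5), we conclude that

$$
c\hat\eta^2\le C\lambda^2+C(1+B)\mu(\|a\|+s\lambda)+Ce^{-c\kappa B}\hat\eta^2+C\lambda\sqrt{s+n_0}\,\hat\eta .
$$

Choose $B$ large enough to absorb the third term. Then $\hat\eta^2=O_p(\mu\|a\|+s\lambda^2)$. Substitution in (B.10) completes the proof. $\square$

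**Proof of Theorem 1:** As in Lemma B.2, assume that $\hat k_i\le k_i$ and $\hat\eta_i\le\eta_i$ w.h.p. Write $\hat u=u-Z\hat\delta_y$ and $\hat v=v-Z\hat\delta_x$. Holding the estimated coefficients fixed inside covariances, define

$$
p_l^y=\operatorname{Cov}(v_{t+l},\hat\delta_y'\xi_t),\qquad p_l^x=\operatorname{Cov}(\hat\delta_x'\xi_{t+l},u_t),\qquad G_l=g_l-p_l^x-p_l^y .
$$

Then $|p_l^i|\le C\hat\eta_i\rho^{|l|}$. Let $U_l=T^{-1}\sum_{t\in I_l}v_{t+l}u_t-g_l$. By (B.1), $\mathbb EU_l^2\le C/T$.

Expand $\hat C_l$ into four terms. The product of the two estimation errors is $O(\eta_x\eta_y)$ by (B.2). Apply Lemma B.2 to the outcome lasso with $z=v$ and lag $l$. Apply it to the nodewise lasso with $z=u$ and lag $-l$. Since $d_j^x=d_{-j}^x$,

$$
\hat C_l=U_l+G_l-\frac1T\sum_jd_j^y(g_{l+j}-p^y_{l+j})-\frac1T\sum_jd_j^x(g_{l+j}-p^x_{l+j})+O(\eta_x\eta_y)+\frac{R_l}{T},
$$

where $\max_l\mathbb ER_l^2=o(T)$.

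Replacing both parentheses by $G_{l+j}$ costs $O\big((k_y\eta_x+k_x\eta_y)/T\big)$. Dropping the terms with $|l+j|>m$ costs $O(\rho^m)$. By (2.4) and the choice of $m$, these errors are $o(T^{-1/2})$. Thus, w.h.p.,

$$
\hat C=U+(I-D)G+R/T,\qquad\max_{|l|\le m}\mathbb ER_l^2=o(T). \tag{B.11}
$$

The entries of $D$ are bounded by $\bar d=(k_x+k_y)/T$, and $m\bar d\to0$. Hence $I-D$ is invertible, and the central row $\omega'$ of its inverse satisfies $|\omega_l-1\{l=0\}|\le2\bar d$. This deterministic bound gives $\omega'R=o_p(\sqrt T)$ and $\omega'U=U_0+o_p(T^{-1/2})$. Therefore

$$
\omega'\hat C=G_0+v'u/T+o_p(T^{-1/2}). \tag{B.12}
$$

The orthogonality conditions in (2.1) give $g_0=p_0^x=0$ and $p_0^y=\sigma^2(\hat\phi^L-\phi_h)$. In particular, $|\hat\phi^L-\phi_h|\le C\hat\eta_y$. Also, $\hat\tau^2=\sigma^2+O_p(\hat\eta_x+T^{-1/2})$. It follows that

$$
\tilde\phi_h-\phi_h=(\hat\phi^L-\phi_h)\Big(1-\frac{\sigma^2}{\hat\tau^2}\Big)+\frac{v'u}{T\hat\tau^2}+o_p(T^{-1/2})=\frac{v'u}{T\sigma^2}+o_p(T^{-1/2}).
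$$

The centered Gaussian quadratic form $v'u$ has bounded eigenvalues and variance $T(\Omega+o(1))$. After diagonalization, Lyapunov's theorem gives $v'u/\sqrt{T\Omega}\xrightarrow{d} N(0,1)$.

By Isserlis' formula,

$$
\Omega=\sum_l\big[\operatorname{Cov}(v_{t+l},v_t)\operatorname{Cov}(u_{t+l},u_t)+g_lg_{-l}\big].
$$

W.h.p., each sample covariance in $\hat V$ has error at most $C(\eta_x+\eta_y)$ plus a term with second moment $O(1/T)$. The population covariances decay geometrically. Hence

$$
\hat\tau^4\hat V-\Omega=O_p\big(\eta_x+\eta_y+T^{-1/2}+m(\eta_x^2+\eta_y^2+T^{-1})+\rho^m\big)=o_p(1).
$$

This proves (2.5).

Finally, subtract (B.12) from the central row of (B.11). This gives $\hat\phi_h-\tilde\phi_h=-(DG)_0/\hat\tau^2+o_p(T^{-1/2})$. Since $|d_j|\le\hat k$ and $\sum_j|G_j-g_j|\le C(\hat\eta_x+\hat\eta_y)$, equation (2.6) follows. $\square$

**Proof of Theorem 2:** Use Lemma B.3 with $k_i=\eta_i^2T\log N$. Assumption A.3(b) gives $(\eta_i^2+k_i/T)\log^2T\to0$ and $k_i/T=o(\eta_i)$. Assumption A.2 therefore holds. The three cases follow by substitution in (2.7). $\square$

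**Proof of Theorem 3:** (a) Let $\mathsf U$ be the unitary time shift on the Gaussian space of the process. For a finite-dimensional subspace $\mathcal V$ with orthogonal projector $P_{\mathcal V}$, put $\operatorname{tr}_j(\mathcal V)=\operatorname{tr}(P_{\mathcal V}\mathsf U^j)$.

For either lasso, let $\mathcal V_S$ be the span of the selected regressors at date zero. We have

$$
d_j^i=\operatorname{tr}\Big[(X_S'X_S)^{-1}\sum_{t\in I_j}X_{t,S}X_{t+j,S}'\Big].
$$

Whiten the regressors and apply Lemma B.1 uniformly in $S$. This gives $d_j^i=\operatorname{tr}_j(\mathcal V_S)+o_p(1)\hat k_i$ for $1\le j\le h$.

Let $\mathcal E_S$ be the span of the selected idiosyncratic components covered by Assumption A.4(b). Both $\mathcal E_S$ and $\mathcal V_S$ have bounded codimension in $\mathcal V_S+\operatorname{span}(F_0)$. Their traces therefore differ by at most $C$.

By independence, $\operatorname{tr}_j(\mathcal E_S)$ is a sum over the AR(1) series represented in $S$. Consider one such series $e_t$, with coefficient $\varrho$, selected at dates $t_1<\dots<t_n$. Its trace is the sum over $a$ of the coefficient on $e_{t_a}$ in the projection of $e_{t_a+j}$ on $(e_{t_1},\dots,e_{t_n})$. By the Markov property, this projection involves only the nearest selected dates. Its coefficients are nonnegative because $\varrho>0$. For $a=n$ the coefficient is $\varrho^j$.

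Each series accounts for at most $K+1$ columns. Thus $d_j\ge c\hat k-C$ w.h.p. for $1\le j\le h$. The bounds on $B_T$ now follow from (3.1).

By (2.6), the standardized error of $\hat\phi_h$ equals $Z_T-b_T+o_p(1)$. Here $Z_T\xrightarrow{d} N(0,1)$, and $b_T$ lies between two positive multiples of $\hat k/\sqrt T$. This proves sufficiency. Conversely, if $Z_T-b_T\xrightarrow{d} N(0,1)$, then $\mathbb E[\arctan Z_T-\arctan(Z_T-b_T)]\to0$. Since $b_T\ge0$ and $Z_T$ is tight, this forces $b_T=o_p(1)$.

(b) Lemma B.3 gives $\hat k=O_p(\sqrt{T\log N})$. For the lower bound, take the regression whose factor coefficient $a$ satisfies the distance condition, and use the notation of that lemma. Choose a unit $\psi$ orthogonal to $\Lambda_j$ for all $j\in O$, with $\psi'a\ge c$. Then

$$
\sum_{j\notin O}(\Lambda_j'\psi)\theta_j=\psi'a+\psi'\Delta\ge c-o_p(1).
$$

So $\|\theta_e\|_1\ge c$ w.h.p., while $\|\theta_e\|^2=O_p(\mu)$. By Cauchy–Schwarz, $\theta_e$ has at least $\|\theta_e\|_1^2/\|\theta_e\|^2$ nonzero entries. All but boundedly many correspond to selected variables. Hence $\hat k\asymp_p1/\mu=\sqrt{T\log N}$. The claims about $\hat\phi_h$ and coverage follow from part (a).

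It remains to bound the Newey–West estimator with bandwidth $Q_T$. By (B.5) and Gaussian maximal inequalities, all errors and residuals are uniformly $O_p(\sqrt{\log N})$. Thus

$$
\frac1T\sum_t(\hat v_t\hat u_t-v_tu_t)^2=O_p(\mu\log N)=o_p(1/Q_T).
$$

The estimator is a positive semidefinite quadratic form in the scores, bounded by $Q_T$ times their mean square. At the true scores it has bounded expectation. By the triangle inequality it is $O_p(1)$ at the estimated scores. Using divisors $T-|l|$ instead of $T$ changes it by $O_p(Q_T^2/T)$. $\square$

**Verification of the examples:** In both examples, $\xi_t$ is a linear function of fixed-length windows of mutually independent stable Gaussian autoregressions. Each window satisfies the correlation bound of Assumption A.1 with uniform constants. Cauchy–Schwarz over the independent blocks gives the bound for $\xi_t$.

In both examples, $v_t$ is the structural innovation of $x_t$ and $u_t$ is the $h$-step forecast error of $y$. The coefficient of $v_{t+j}$ in this error is $\phi_{h-j}$. This gives the stated form of $g_j$, and $\Omega=\sigma^2\operatorname{Var}(u_t)\ge c$. Assumptions A.3(a) and A.4(b) follow directly from the constructions.

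In Example 1, $O$ consists of the lags of $x_t$. We may take $\alpha_x=0$ and $\alpha_y$ supported on $y_t$, because $e_{1t}$ is a linear combination of $y_t$ and $f_t$. Cover each loading support by finitely many balls of small radius centered in the support. By the law of large numbers, each ball eventually contains a positive fraction of its group, almost surely. Together with the spanning condition, this gives Assumption A.3(c) for any $c_0<\epsilon$.

In Example 2, $q=0$, and $\alpha_y$ has $s$ entries equal to $1/(2\sqrt s)$. Each unselected entry contributes $1/(4s)$ to $\|\theta_e\|^2$, which is $o_p(1)$ by Lemma B.3. Hence $\hat k_y\ge s/2$ w.h.p. $\square$
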